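# Metric Graph Problems Admit Tight Double-Exponential Bounds when Parameterized by Treewidth plus Diameter or by Treedepth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foucaud, Galby, Khazaliya, Li, Mc Inerney, Sharma, and Tale [ICALP 2024] proved that Metric Dimension, Strong Metric Dimension, and Geodetic Set need time double-exponential in the treewidth, unless the ETH fails. For Metric Dimension and Geodetic Set they gave algorithms running in time $2^{\mathrm{diam}^{O(\mathrm{tw})}}n^{O(1)}$. Their hard instances have constant diameter, so the role of the diameter in this running time was left undetermined.

We determine it, including the exact exponent. Fix any $w\ge3$. On graphs of treewidth $w$ and diameter $D$, the optimal running times of the three problems under the ETH are, respectively and up to polynomial factors,
$$2^{\Theta(D^{w})},\qquad 2^{\Theta(D^{w-1})},\qquad 2^{\Theta(D^{w-2})}.$$
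For every sufficiently large fixed $D$, the optimal running time is $2^{\Theta(D)^{\mathrm{tw}}}$. Parameterized by the treedepth, it is $2^{2^{\mathrm{td}^2/4\,\pm\,O(\mathrm{td})}}$ for all three problems. Both the lower bounds and the algorithms are new, and they answer two questions of Tale.

## 1 Introduction

Few problems in NP are known to require time double-exponential in the treewidth. The first examples, due to Foucaud et al. [8], are three problems about distances. Each takes a connected graph $G$ and an integer $k$, and asks for a set $S$ of at most $k$ vertices with a certain property. Write $I(u,v)$ for the set of vertices on shortest $u$–$v$ paths.

> **Metric Dimension.** All distinct $u,v$ satisfy $d(s,u)\ne d(s,v)$ for some $s\in S$.
>
> **Strong Metric Dimension.** All distinct $u,v$ satisfy $u\in I(s,v)$ or $v\in I(s,u)$ for some $s\in S$.
>
> **Geodetic Set.** Every vertex lies in $I(s,s')$ for some $s,s'\in S$.

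**Treewidth plus diameter.** The main theorem of [8] excludes time $2^{f(\mathrm{diam})^{o(\mathrm{tw})}}n^{O(1)}$ for Metric Dimension and Geodetic Set under the Exponential Time Hypothesis (ETH). It is proved on graphs of constant diameter. It is therefore consistent with a running time such as $2^{2^{O(\mathrm{tw})}\cdot\mathrm{diam}^{O(1)}}n^{O(1)}$, far below that of the known algorithms. For Strong Metric Dimension, Tale [17] asked whether time $2^{\mathrm{diam}^{O(\mathrm{tw})}}n^{O(1)}$ can be achieved at all.

**Treedepth.** The same gap appears for treedepth. The results of [8] give the upper bound $2^{2^{O(\mathrm{td}^2)}}$ and the lower bound $2^{2^{\Omega(\mathrm{td})}}$ for Metric Dimension and Geodetic Set. Tale [16] asked whether the upper bound for Geodetic Set can be improved.

**Our contributions.** We close both gaps. Put $\kappa=0$ for Metric Dimension, $\kappa=1$ for Strong Metric Dimension, and $\kappa=2$ for Geodetic Set. Throughout, $n$ is the number of vertices and $D$ is the diameter.

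> **Theorem 1.** There are constants $\alpha,\varepsilon>0$ such that the following hold for each of the three problems.
>
> 1. For all $w\ge3$, it can be solved in time $2^{(\alpha D)^{w-\kappa}}n^{O(1)}$ on graphs of treewidth at most $w$.
> 2. Unless the ETH fails, there is no fixed $w\ge3$ for which it can be solved in time $2^{o(D^{w-\kappa})}n^{O(1)}$ on graphs of treewidth at most $w$.
> 3. Unless the ETH fails, there is no fixed $D>1/\varepsilon$ for which it can be solved in time $2^{(\varepsilon D)^{\mathrm{tw}}}n^{O(1)}$ on graphs of diameter at most $D$.
>
> For Strong Metric Dimension, items 1 and 2 also hold for $w=2$.

> **Theorem 2.** There is a constant $\beta$ such that each of the three problems can be solved in time $2^{2^{\mathrm{td}^2/4+\beta\,\mathrm{td}}}n^{O(1)}$, but not in time $2^{2^{\mathrm{td}^2/4-\beta\,\mathrm{td}}}n^{O(1)}$ unless the ETH fails.

Item 3 implies the main theorem of [8]. Item 1 answers the question of [17], and Theorem 2 shows that the square in the question of [16] cannot be avoided. Item 1 also improves the algorithms of [8]. Even on an optimal tree decomposition, their tables are indexed by about $D^{2w+2}$ bits for Metric Dimension and $D^{2w+3}$ bits for Geodetic Set.

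## 2 Technical Overview

A separator $X$ of size $w$ gives every vertex a vector of distances to $X$. There are about $D^w$ such vectors. The three exponents reflect how much of this vector each problem can read.

- Metric Dimension can test two vectors for equality. This gives about $D^w$ distinguishable codes.
- Strong Metric Dimension reads a vector only up to an additive constant. This leaves about $D^{w-1}$ codes.
- Geodetic Set also ignores additive constants, and moreover can only compare vectors coordinatewise. The codes must then form an antichain, which leaves about $D^{w-2}$ of them.

**Lower bounds.** The reductions of [8] encode an object by a neighborhood in a small separator. We encode it by the lengths of $w$ long paths leading to the separator. To obtain the exact exponent, the separator must fill a bag up to one vertex. So there is no room for the global hubs and identifying gadgets of [8], and all auxiliary vertices are handled locally.

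**Algorithms.** The algorithms of [8] store pairs of distance vectors, and we avoid this. The main step is for Metric Dimension. If two vertices on opposite sides of $X$ are unresolved, then both look like one virtual vertex, whose vector is the coordinatewise minimum of theirs. One bit per vector therefore suffices.

**Treedepth.** A separator of size $h$ with paths of length $2^{\mathrm{td}-h}$ behind it supports about $2^{h(\mathrm{td}-h)}$ codes. This is largest for $h=\mathrm{td}/2$, which explains the constant $1/4$.

## 3 Related Work

**Double-exponential bounds.** Besides the results above, [8] shows that Strong Metric Dimension has complexity $2^{2^{\Theta(\mathrm{vc})}}$ in the vertex cover number. The other two problems have complexity $2^{\Theta(\mathrm{vc}^2)}$ [9]. Our antichain of vectors for Geodetic Set is an analogue, over a larger alphabet, of the Sperner families of [8].

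**Metric graph problems.** Path lengths encode numbers in the hardness proofs of Bonnet and Purohit [3], Li and Pilipczuk [12], Kellerhals and Koana [11], and Tale [16, 17]. All three problems are NP-hard at constant treewidth [12, 16, 17], and Metric Dimension already at treewidth two [1]. These results do not yield an exponent of $D$ that grows with the treewidth.

Two of our reductions are close to recent work.

- Chakraborty, Ordyniak, and Siebertz [7] reduce Vertex Cover to Metric Dimension by representing each edge by two *markers* with equal distance vectors. Section 5 follows this scheme. Their markers have vectors $(h,h)$, whereas ours fill a $w$-dimensional box.
- Tale [17] uses path lengths that cancel across a two-vertex separator, and attaches a leaf to every auxiliary vertex. Section 7 uses both ideas.

On the algorithmic side, dynamic programming over distance vectors is used in [4, 8]. Tables indexed by both an inner and an outer class appear in [5]. Describing shortest paths through a separator by coordinatewise comparisons goes back to [6].

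## 4 Preliminaries

Logarithms are binary, and vectors are compared coordinatewise. A vertex $s$ *resolves* $u,v$ if $d(s,u)\ne d(s,v)$. A set $S$ *covers* the vertices of $I(s,s')$ for all $s,s'\in S$.

**Treewidth and treedepth.** To *eliminate* a vertex is to turn its neighborhood into a clique and delete it. A graph has treewidth at most $w$ if and only if its vertices can be eliminated in an order in which each has at most $w$ neighbors at its turn. Such an order can be found in time $2^{O(w^3)}n^{O(1)}$ [2].

The treedepth is the least height, counted in vertices, of an *elimination forest*: a rooted forest on $V(G)$ in which the ends of every edge of $G$ are ancestor and descendant. An optimal one can be found in time $2^{O(\mathrm{td}^2)}n$ [15]. A path on $\ell$ vertices has treedepth $\lceil\log(\ell+1)\rceil$.

**Strong Metric Dimension.** A vertex $u$ is *maximally distant* from $v$ if no neighbor of $u$ is farther from $v$ than $u$ is. The graph $G_{SR}$ on $V(G)$ joins two distinct vertices if each is maximally distant from the other.

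**Proposition 3** ([13]). *The strong metric dimension of a connected graph $G$ equals $\mathrm{vc}(G_{SR})$.*

**Reductions.** The *size* $N$ of a 3-SAT instance is its number of variables plus clauses. For Vertex Cover it is the number of vertices plus edges. Under the ETH, neither problem can be solved in time $2^{o(N)}$ [10].

**Definition 4.** A *$\kappa$-reduction* from one of these two problems receives an instance of size $N$ and integers $w\ge3$, $q\ge2$ with $N\le q^{w-\kappa}/w$. In time $q^{O(w)}$ it outputs an equivalent instance $(G,k)$ with
$$\mathrm{tw}(G)\le w,\qquad \mathrm{diam}(G)\le\gamma q,\qquad \mathrm{td}(G)\le w+\log q+\gamma,$$
where $\gamma\ge1$ is an absolute constant.

**Lemma 5.** *Let $\kappa\le2$. A problem that admits a $\kappa$-reduction satisfies the lower bounds of Theorems 1 and 2.*

*Proof.* Let $N$ be large. In each case we choose $w,q$ with $q^w=N^{O(1)}$, so the reduction is polynomial. We then check that the forbidden algorithm would run in time $2^{o(N)}$.

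For fixed $w$, take $q=\lceil(wN)^{1/(w-\kappa)}\rceil$. Then $\mathrm{diam}(G)^{w-\kappa}=O(N)$.

For fixed $D$, let $\varepsilon=1/(4\gamma)$ and $q=\lfloor D/\gamma\rfloor\ge2\varepsilon D$. Take the least $w\ge3$ with $q^{w-2}/w\ge N$. Then $q^w<wq^3N$, so $(\varepsilon D)^w\le w2^{-w}q^3N=o(N)$.

For treedepth, take the least $w\ge3$ with $2^{w(w-2)}/w\ge N$, and let $q=2^w$. Then $\log N\ge w^2-5w$ and $\mathrm{td}(G)\le2w+\gamma$. For $\beta\ge\gamma+3$, convexity gives
$$\mathrm{td}^2/4-\beta\,\mathrm{td}\le\max\{0,\,w^2-6w\}\le\log N-w.\qquad\square$$

**Threads and skeletons.** All three reductions use $L=20q$ and have the same form. They start with *main vertices*, which include a *core* $X$ of $w$ vertices. Main vertices are joined by single edges and by *threads*, which are paths with new inner vertices. Finally, some leaves are attached.

A single edge has *weight* $0$. Each thread has an integer weight $\omega\ge1$ and a length between $0.9\,\omega L$ and $4L$. The weight of a path between main vertices is the total weight of its threads. Since $0.9(\omega+1)\ge\omega+\frac12$ for $\omega\le4$, we have the following.

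**Observation 6.** *Let $\omega\le4$. A path between main vertices of weight greater than $\omega$ has length at least $(\omega+\frac12)L$.*

The *skeleton* $K$ is the graph on the main vertices in which each thread is replaced by an edge.

**Lemma 7.** *Let $w\ge2$. If $\mathrm{tw}(K)\le w$, $\mathrm{td}(K-X)\le7$, and $K$ has diameter $O(1)$, then $G$ satisfies the three bounds of Definition 4.*

*Proof.* The leaves and the inner vertices of threads can be eliminated with at most two neighbors each, and this leaves $K$. The diameter of $G$ is $O(L)$.

Take an elimination forest of $K$ of height at most $w+7$. Hang an optimal elimination tree of the interior of each thread below the deeper end of that thread. Then hang each leaf below its neighbor. The height grows by at most $\lceil\log 4L\rceil+1$. $\square$

## 5 Metric Dimension: Lower Bound

**Theorem 8.** *Metric Dimension admits a $0$-reduction.*

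### 5.1 Reduction

Let $(H,k)$ be a Vertex Cover instance with at least one edge and no isolated vertex. Give the edges $e$ of $H$ distinct vectors $z^e\in\{0,\dots,q-1\}^w$. Put $j^*=2$ for $j\ne2$, and $2^*=3$, so that $j^*\notin\{1,j\}$.

- Add the core $X=\{x_1,\dots,x_w\}$.
- For each $v\in V(H)$, add a vertex $p_v$ adjacent to $x_1$.
- For each vertex $v$ and each edge $e$ at $v$, add a *marker* $c_{v,e}$.
- For each such $v,e$ and each $j\in[w]$, add vertices $b=b_{v,e,j}$ and $s=s_{v,e,j}$, and the following threads.

| Ends | Length | Weight |
|---|---|---|
| $b,\ c_{v,e}$ | $L+z^e_j$ | 1 |
| $b,\ x_j$ (if $j\ge2$) | $L$ | 1 |
| $b,\ p_v$ (if $j=1$) | $L-1$ | 1 |
| $b,\ s$ | $2L+z^e_{j^*}$ | 2 |
| $s,\ x_{j^*}$ | $L+z^e_j$ | 1 |

The set $A$ of *anchors* consists of the core and all vertices $s_{v,e,j}$. Attach two leaves to each anchor. The output is $(G,|A|+k)$.

### 5.2 Correctness of the Reduction

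**Lemma 9.** *Let $s=s_{v,e,j}$ and $b=b_{v,e,j}$, and let $c_{u,f}$ be any marker.*

*(a) We have $d(x_j,c_{u,f})=2L+z^f_j$, attained through $b_{u,f,j}$. Moreover, $d(p_v,c_{u,f})$ equals $2L+z^f_1-1$ if $u=v$, and $2L+z^f_1+1$ otherwise.*

*(b) The thread from $s$ to $x_{j^*}$ is the only shortest path between its ends. The same holds for the path from $s$ through $b$ (and $p_v$, if $j=1$) to $x_j$.*

*(c) We have $d(s,c_{u,f})=3L+z^e_j+z^f_{j^*}$. For the marker $c_{v,e}$, this is attained through $b$.*

*Proof.* By Observation 6, it suffices to list the paths of weight at most 2 from a marker and of weight at most 3 from $s$. The edges of weight 0 form a star with center $x_1$.

A path of weight at most 2 from $c_{u,f}$ goes to some $b_{u,f,i}$. It can continue only to $x_i$ if $i\ge2$, or to $p_u$ and within the star if $i=1$. This gives (a).

A path of weight at most 3 from $s$ starts in one of two ways.

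- It goes to $b$. It can then continue to $c_{v,e}$, or to $x_j$ if $j\ge2$, or to $p_v$ and within the star if $j=1$.
- It goes to $x_{j^*}$, which is outside the star. It can then continue to another anchor outside the core and stop there, or to some $b_{u,f,j^*}$ and on to $c_{u,f}$.

This gives (b). The path to $c_{u,f}$ through $x_{j^*}$ has the length stated in (c). So does the path to $c_{v,e}$ through $b$. $\square$

**Lemma 10.** *Let $S_0$ contain one leaf of each anchor. The pairs not resolved by $S_0$ are exactly the pairs $c_{u,e},c_{v,e}$ with $e=uv\in E(H)$. No leaf resolves such a pair.*

*Proof.* By Lemma 9(a) and (c), the two markers of an edge have equal distances to all anchors, and hence to all leaves.

Conversely, let $y\ne y'$ be unresolved by $S_0$. Neither lies in $S_0$, so they have equal distances to all anchors. We exclude every position of $y$ other than a marker.

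*Case 1: $y$ lies on a path of Lemma 9(b).* Then $y'$ lies at the same position on a shortest path between the same two anchors. By uniqueness, $y'=y$, a contradiction.

*Case 2: $y$ is a leaf.* Then $y'$ is at distance 2 from the sibling of $y$, which is in $S_0$. So $y'$ is a non-leaf neighbor of an anchor, and Case 1 applies to $y'$.

*Case 3: $y$ is an inner vertex of the thread from $b=b_{v,e,j}$ to $c=c_{v,e}$.* Say $y$ is $i$ steps from $b$, and let $s=s_{v,e,j}$. By Lemma 9,
$$d(x_j,y)=L+i,\qquad d(s,y)=d(s,b)+i<d(s,c).$$
A shortest $s$–$y'$ path is longer than both threads at $s$, so it traverses one of them.

Suppose it starts with the thread to $x_{j^*}$. As $d(x_{j^*},y)=d(x_{j^*},y')$, some shortest $s$–$y$ path also starts with this thread. That path reaches $y$ through $b$ or through $c$. The former contradicts Lemma 9(b), and the latter contradicts $d(s,y)<d(s,c)$.

So the path reaches $b$ along the thread from $s$ and takes $i$ more steps. If it turns towards $c$, it ends in $y$. Otherwise its next step is towards $x_j$, and $d(x_j,y')\le(L-1)+(i-1)<L+i$. Both are contradictions.

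Thus $y$ is a marker, and by symmetry so is $y'$. By Lemma 9(a), they belong to the same edge. $\square$

**Lemma 11.** *The metric dimension of $G$ is $|A|+\mathrm{vc}(H)$.*

*Proof.* Let $C$ be a vertex cover of $H$. By Lemma 9(a), $p_v$ resolves the two markers of every edge at $v$. By Lemma 10, $S_0\cup\{p_v:v\in C\}$ resolves all pairs.

Conversely, let $S$ resolve all pairs. It contains a leaf of each anchor, since no third vertex resolves two sibling leaves. Let $G_v$ be the component of $G-X$ containing $p_v$. Let $C$ be the set of those $v$ for which $S$ contains a non-leaf vertex of $G_v$. Then $|C|\le|S|-|A|$.

The two markers of an edge $uv$ have equal distances to $X$, so no vertex outside $G_u\cup G_v$ resolves them. No leaf does either. Hence $u\in C$ or $v\in C$. $\square$

*Proof of Theorem 8.* Lemma 11 gives the equivalence. In the skeleton, eliminate in this order:

1. the vertices $s_{v,e,j}$, with two neighbors each;
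2. the vertices $b_{v,e,j}$, with three neighbors each;
3. the markers $c_{v,e}$, whose neighbors are now $p_v,x_2,\dots,x_w$;
4. the vertices $p_v$, whose neighborhood is now $X$;
5. the core.

So $\mathrm{tw}(K)\le w$. The graph $K-X$ has an elimination forest with the four levels $p_v$, $c_{v,e}$, $b_{v,e,j}$, $s_{v,e,j}$. The diameter of $K$ is bounded, so Lemma 7 applies. $\square$

Here $G-X$ is a forest. So for Metric Dimension, items 2 and 3 of Theorem 1 also hold with the feedback vertex set number in place of the treewidth.

## 6 Geodetic Set: Lower Bound

**Theorem 12.** *Geodetic Set admits a $2$-reduction.*

### 6.1 Reduction

Let $\psi$ be a 3-SAT formula with $\nu$ variables, at least one clause, and no empty clause. The coordinate sum takes at most $wq$ values on $\{0,\dots,q-1\}^{w-1}$. So we can give the variables distinct vectors $z^1,\dots,z^\nu$ from this set, all with the same sum. The core is $X=\{x_0,x_1,\dots,x_{w-1}\}$. In this section, $j$ ranges over $[w-1]$.

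**Variables.** For each variable $i$, add the following.

- A triangle $r_i^0r_i^1r_i^2$.
- Two adjacent vertices $p_i,\bar p_i$, which we identify with the literals of $i$. Join $p_i$ to $r_i^0$ and $r_i^2$, and join $\bar p_i$ to $r_i^0$ and $r_i^1$.
- A thread of length $L$ and weight 1 from $r_i^0$ to $x_0$.
- For each $j$, a thread of length $3L+2z^i_j$ and weight 3 to $x_j$. It starts at $r_i^1$ if $j=1$, and at $r_i^2$ otherwise.

Let $Y_i=\{p_i,\bar p_i,r_i^1,r_i^2\}$. For $y\in Y_i$, consider the shortest way from $y$ to $x_j$ using only this gadget and its thread to $x_j$. It has length $3L+1+\zeta_j(y)$, where
$$\begin{aligned}
\zeta(p_i)&=2z^i+(1,0,\dots,0), & \zeta(\bar p_i)&=2z^i+(0,1,\dots,1),\\
\zeta(r_i^1)&=2z^i-(1,0,\dots,0), & \zeta(r_i^2)&=2z^i-(0,1,\dots,1).
\end{aligned}$$

**Clauses.** For each clause $C$, add the following.

- A 4-cycle $a_C\,c_C\,b_C\,c'_C$.
- A thread of length $2L-2$ and weight 2 from $b_C$ to $x_0$.
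- For each literal $\lambda$ of $C$, a vertex $s_{C,\lambda}$. Join it to $a_C$ by a thread of length $L$, and to each $x_j$ by a thread of length $L-\zeta_j(\lambda)$. These threads have weight 1.

The set $A$ of *anchors* consists of $x_1,\dots,x_{w-1}$ and all vertices $r_i^1$, $r_i^2$, $c'_C$, and $s_{C,\lambda}$. Attach one leaf to each anchor. The output is $(G,|A|+\nu)$.

### 6.2 Correctness of the Reduction

**Lemma 13.** *If $\lambda$ is a literal, $y\in\bigcup_iY_i$, and $\zeta(y)\ge\zeta(\lambda)$, then $y=\lambda$.*

*Proof.* Let $\lambda\in Y_i$ and $y\in Y_{i'}$. If $i\ne i'$, the equal sums give a $j$ with $z^{i'}_j<z^i_j$. Then $\zeta_j(y)\le2z^i_j-1<\zeta_j(\lambda)$. If $i=i'$, the claim follows from the four displayed vectors, since $w-1\ge2$. $\square$

**Lemma 14.** *The following are shortest paths of $G$:*

*(a) every thread ending in one of $x_1,\dots,x_{w-1}$;*

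*(b) the path from $s_{C,\lambda}$ through $a_C$ to $c'_C$;*

*(c) the path from $r_i^1$ through $r_i^0,x_0,b_C$ to $c'_C$;*

*(d) the path from $y\in Y_i$ through $r_i^0$ to $x_0$, which has length $L+1$;*

*(e) the path from $s_{C,\lambda}$ through $a_C,c_C,b_C,x_0,r_i^0$ to $\lambda$, where $\lambda\in Y_i$.*

*Proof.* Each listed path has some weight $\omega\le4$ and length less than $(\omega+\frac12)L$. By Observation 6, we need only compare it with paths of weight at most $\omega$.

In the skeleton, contract each variable gadget to a node $W_i$ and each 4-cycle to a node $Q_C$. The edges $W_ix_0$, $Q_Cs_{C,\lambda}$, and $s_{C,\lambda}x_j$ have weight 1. The edges $Q_Cx_0$ have weight 2, and the edges $W_ix_j$ have weight 3.

In cases (a)–(d), this graph has only one walk of weight at most $\omega$ between the two ends. So a competing path uses the same threads as the listed path, and is no shorter.

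In case (e), the only other walks are $s_{C,\lambda}\,x_j\,W_i$. A corresponding path has length at least
$$(L-\zeta_j(\lambda))+(3L+1+\zeta_j(\lambda))=4L+1,$$
which is the length of the listed path. $\square$

**Lemma 15.** *If $\psi$ is satisfiable, then $G$ has a geodetic set of size $|A|+\nu$.*

*Proof.* Let $S$ consist of all leaves and the true literals. A shortest path ending in an anchor extends to the leaf of that anchor.

The paths (a)–(c) of Lemma 14 therefore cover all non-leaf vertices except the literals and the vertices $c_C$. A false literal is covered by one of the shortest paths $p_i\bar p_ir_i^1$ and $\bar p_ip_ir_i^2$. The vertex $c_C$ is covered by path (e) for a true literal $\lambda$ of $C$. $\square$

**Lemma 16.** *If $G$ has a geodetic set $S$ of size at most $|A|+\nu$, then $\psi$ is satisfiable.*

*Proof.* The set $S$ contains all leaves. The neighborhood of $\{p_i,\bar p_i\}$ is a clique, so a shortest path with both ends outside this pair avoids it. Hence $S$ contains exactly one literal of each variable, and no other non-leaf vertex. Set these literals to true.

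Let $C$ be a clause. Take a shortest path through $c_C$ between two vertices of $S$, and remove any leaves at its ends. Its ends are now anchors or true literals. It contains $a_C,c_C,b_C$, and it avoids $c'_C$ because shortest paths are induced.

Beyond $a_C$, the path must therefore reach some $s=s_{C,\lambda}$. Beyond $b_C$, it must pass through $x_0$ and end in an anchor or true literal $y$. For every $j$, we get
$$3L+d(x_0,y)=d(s,y)\le L-\zeta_j(\lambda)+d(x_j,y).$$
Thus
$$d(y,x_j)-d(y,x_0)\ge2L+\zeta_j(\lambda)\ge2L\qquad\text{for all }j.\tag{1}$$

This excludes $y=x_j$. It also excludes the anchors of clause gadgets, which have $d(y,x_1)\le2L+1$ and $d(y,x_0)\ge2$. So $y\in Y_i$ for some $i$.

Now $d(y,x_0)=L+1$ and $d(y,x_j)\le3L+1+\zeta_j(y)$, so (1) gives $\zeta(y)\ge\zeta(\lambda)$. By Lemma 13, $y=\lambda$. Hence $C$ contains a true literal. $\square$

*Proof of Theorem 12.* Lemmas 15 and 16 give the equivalence.

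In each variable gadget of the skeleton, eliminate $p_i,\bar p_i,r_i^0,r_i^1$ in this order. Each has three neighbors at its turn. Then eliminate $r_i^2$, whose neighborhood is $X$.

In each clause gadget, eliminate $c_C,c'_C,b_C$, with two neighbors each. Then eliminate the vertices $s_{C,\lambda}$, with $w$ neighbors each, and then $a_C$, whose neighborhood is $X$. So $\mathrm{tw}(K)\le w$.

The components of $K-X$ have at most seven vertices, and the diameter of $K$ is bounded. So Lemma 7 applies. $\square$

## 7 Strong Metric Dimension: Lower Bound

**Theorem 17.** *Strong Metric Dimension admits a $1$-reduction, which also works for $w=2$.*

### 7.1 Reduction

Let $(H_0,k)$ be a Vertex Cover instance with at least one edge. Let $H$ consist of two disjoint copies of $H_0$. Since $2N\le q^{w-1}$, we can give the vertices $v$ of $H$ distinct vectors $z^v\in[q]^{w-1}\times\{0\}$. The core is $X=\{x_1,\dots,x_w\}$, and all threads have weight 1.

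- For each $v\in V(H)$, add a vertex $a_v$ with a thread of length $L-2z^v_j$ to each $x_j$.
- For each edge $e=uv$, add vertices $b_{e,u}$, $b_{e,v}$, and $g_{e,1},\dots,g_{e,w}$. Join each $g_{e,j}$ by threads
  - to $x_j$, with length $L+z^u_j+z^v_j$;
  - to $b_{e,u}$, with length $L+z^u_j-z^v_j$;
  - to $b_{e,v}$, with length $L+z^v_j-z^u_j$.

Call the vertices $a_v$ and $b_{e,v}$ *active*. Attach a leaf to every other vertex, including the inner vertices of threads, and let $\ell$ be the number of leaves. The output is $(G,\ \ell+|E(H)|+2k)$.

### 7.2 Correctness of the Reduction

**Lemma 18.** *The active vertices induce in $G_{SR}$ the graph obtained from $H$ by replacing each edge $e=uv$ with the path $a_u\,b_{e,u}\,b_{e,v}\,a_v$.*

*Proof.* Two distinct active vertices $y,y'$ are joined by exactly $w$ paths of minimum weight $\omega$, which we call *routes*. Route $j$ uses the $j$th thread at each end. It passes through $g_{e,j}$ in the first row below, and through $x_j$ in the others.

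| Pair | $\omega$ | Length of route $j$ |
|---|---|---|
| $b_{e,u},\ b_{e,v}$ | 2 | $2L$ |
| $a_u,\ a_v$ | 2 | $2L-2z^u_j-2z^v_j$ |
| $a_v,\ b_{e,u}$ | 3 | $3L+2z^u_j-2z^v_j$ |
| $b_{e,u},\ b_{f,v}$ with $e\ne f$ | 4 | $4L+2z^u_j+2z^v_j$ |

These lengths are even and at most $\omega L+4q$. By Observation 6, every other $y$–$y'$ path has length at least $\omega L+10q$. So every $y$–$y'$ path that is not a shortest route has length at least $d(y,y')+2$.

If all routes have equal length, then every neighbor of $y$ lies on a shortest $y$–$y'$ path, and likewise for $y'$. So $y$ and $y'$ are adjacent in $G_{SR}$.

Suppose instead that route $j$ is not shortest, and let $y_j$ be the neighbor of $y$ on it. A $y_j$–$y'$ path either passes through $y$, or extends by one edge to a $y$–$y'$ path that is not a shortest route. In both cases it is longer than $d(y,y')$. So $y$ is not maximally distant from $y'$.

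It remains to see when the routes have equal length. Route $w$ always has length $\omega L$, and route 1 has a different length in the second and fourth rows. So equality holds exactly in the first row, and in the third row when $u=v$. $\square$

*Proof of Theorem 17.* Subdividing an edge twice raises the vertex cover number by exactly one [14]. So the graph of Lemma 18 has vertex cover number $\mu=|E(H)|+2\,\mathrm{vc}(H_0)$.

The leaves of $G$ form a clique in $G_{SR}$. A vertex carrying a leaf is maximally distant from no other vertex, so it is isolated in $G_{SR}$. Hence
$$\ell-1+\mu\le\mathrm{vc}(G_{SR})\le\ell+\mu.$$
It follows that $\mathrm{vc}(G_{SR})\le\ell+|E(H)|+2k$ if and only if $\mathrm{vc}(H_0)\le k$. Proposition 3 gives the equivalence.

In the skeleton, first eliminate the active vertices, which have $w$ neighbors each. Then, for each $e$, eliminate $g_{e,1},\dots,g_{e,w}$ in order. At its turn, $g_{e,j}$ has the $w$ neighbors $x_1,\dots,x_j,g_{e,j+1},\dots,g_{e,w}$. So $\mathrm{tw}(K)\le w$.

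Each component of $K-X$ is a single vertex or a $K_{2,w}$, so $\mathrm{td}(K-X)\le3$. The diameter of $K$ is bounded, and Lemma 7 applies. $\square$

Theorems 8, 12, and 17, together with Lemma 5, prove all lower bounds in Theorems 1 and 2.

## 8 Algorithms

Write $V=V(G)$. A *solution* is a set with the property required by the problem, regardless of its size. For Strong Metric Dimension we instead take the vertex covers of $G_{SR}$ as solutions, which Proposition 3 allows.

### 8.1 Preliminary Tools

A nonempty set $U\subsetneq V$ is an *$(h,R)$-piece* if two conditions hold:

- $|N(U)|\le h$;
- every shortest path of $G$ whose vertices, except possibly the last, lie in $U$ has length at most $R$.

The second condition always holds for $R=D$.

A *hierarchy* is a rooted tree of subsets of $V$. Its root is $V$, its leaves are singletons, and the children of each internal node partition that node into at least two sets.

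**Lemma 19.**

*(a) If $\mathrm{tw}(G)\le w$, we can find in time $2^{O(w^3)}n^{O(1)}$ a hierarchy with at most $w+2$ children per node, whose internal non-root nodes are $(w,D)$-pieces.*

*(b) We can find in time $2^{O(\mathrm{td}^2)}n^{O(1)}$ a binary hierarchy in which each internal non-root node is an $(h,R)$-piece for some $h\le\mathrm{td}$ and $R$ with $(R+2)^h\le2^{\mathrm{td}^2/4+\mathrm{td}}$.*

*Proof.* (a) Take an elimination order of width at most $w$. Let $U_v$ be the component containing $v$ in the graph induced by $v$ and the earlier vertices. Then $N(U_v)$ is the neighborhood of $v$ at its turn, so $|N(U_v)|\le w$. The last vertex has $U_v=V$.

Each component of $G[U_v]-v$ is a set $U_{v'}$. Its neighborhood is a subset of $N(U_v)\cup\{v\}$ of size at most $w$. There are at most $w+1$ maximal such subsets. So we can divide the components into at most $w+1$ groups, each with at most $w$ neighbors in total. The children of $U_v$ are $\{v\}$ and the unions of the groups. Split each union by removing one component at a time.

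(b) Take an optimal elimination tree. Split the vertex set of each subtree into its root and the rest, and split the rest by removing one child subtree at a time.

Every internal non-root node $U$ is then a union of subtrees below a vertex of some depth $h$. So $|N(U)|\le h$ and $\mathrm{td}(G[U])\le\mathrm{td}-h$. Paths in $G[U]$ thus have at most $R=2^{\mathrm{td}-h}-1$ vertices. Finally, $(R+2)^h\le2^{h(\mathrm{td}-h)+h}\le2^{\mathrm{td}^2/4+\mathrm{td}}$. $\square$

A *test system* for $U$ is a list of properties of subsets of $U$, called *tests*, with the following guarantee. For every solution $S$, there is a test passed by $S\cap U$ such that $S'\cup(S\setminus U)$ is a solution for every $S'\subseteq U$ passing it.

**Lemma 20.** *Consider a hierarchy with at most $\Delta$ children per node. Suppose each internal non-root node has a test system of size at most $M\ge2$ that can be listed and evaluated in time $(Mn)^{O(1)}$. Then a minimum solution can be found in time $M^{O(\Delta)}n^{O(1)}$.*

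*Proof.* For each non-root node $U$ we compute at most $M$ subsets of $U$, with the following invariant. In every solution $S$, the part $S\cap U$ can be replaced by one of these subsets, giving a solution that is no larger.

At a leaf, keep both subsets. At an internal node, form as *candidates* all unions of one kept set from each child. The candidates satisfy the invariant, by replacing in one child after another.

At a non-root node, keep for each test one smallest candidate that passes it, if there is any. The guarantee of the test system preserves the invariant. At the root, return a smallest candidate that is a solution. $\square$

For the next three subsections, fix an $(h,R)$-piece $U$. All our bounds increase with $h$, so we may assume that $X=N(U)=\{x_1,\dots,x_h\}$.

Let $\mathbf v=(d(v,x_j))_{j\le h}$ be the distance vector of a vertex $v$. Let $\hat v$ be $\mathbf v$ with all entries greater than $R$ replaced by $\infty$. Thus $\hat v\in Z=\{0,\dots,R,\infty\}^h$. Write $\langle a,b\rangle=\min_j(a_j+b_j)$.

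For all vertices $s,v$ we have $d(s,v)\le\langle\mathbf s,\mathbf v\rangle\le\langle\mathbf s,\hat v\rangle$. If $u\in U$ and a shortest $u$–$s$ path meets $X$, then its first vertex in $X$ is within distance $R$ of $u$. Hence
$$d(s,u)=\langle\mathbf s,\mathbf u\rangle=\langle\mathbf s,\hat u\rangle.\tag{2}$$
This applies whenever $s\notin U$. So for $u\in U$, the vector $\hat u$ determines all distances from $u$ to $V\setminus U$, and in particular it determines $\mathbf u$.

The tests below involve families of objects defined from a vertex set $T$, where the object for $T\cup\{t\}$ is computable from the object for $T$ and from $t$. We list such a family by starting from $T=\emptyset$, adding one vertex at a time, and discarding duplicates. This takes time polynomial in $n$ and the total size of the family.

### 8.2 Tests for Metric Dimension

**Lemma 21.** *Let $u\in U$ and $v\notin U$, and let $z$ be the coordinatewise minimum of $\hat u$ and $\hat v$. If $d(s,u)=d(s,v)$, then this distance equals $\langle\mathbf s,z\rangle$.*

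*Proof.* We have $\langle\mathbf s,z\rangle=\min\{\langle\mathbf s,\hat u\rangle,\langle\mathbf s,\hat v\rangle\}\ge d(s,u)$. If a shortest $s$–$u$ path meets $X$, then equality follows from (2).

Otherwise that path lies in $U$, so $s\in U$ and $d(s,v)=d(s,u)\le R$. A shortest $s$–$v$ path then meets $X$ within distance $R$ of $v$. Thus $\langle\mathbf s,\hat v\rangle=d(s,v)$. $\square$

**Lemma 22.** *For Metric Dimension, $U$ has a test system of size $M$ with*
$$\log M\le2|Z|+\min\{|Z|\log|Z|,\ (D+1)^h\}.$$

*Proof.* For $T\subseteq V\setminus U$ and $z,z'\in Z$, write $z\sim_Tz'$ if $\langle\mathbf t,z\rangle=\langle\mathbf t,z'\rangle$ for all $t\in T$. This equivalence relation depends only on $\{\mathbf t:t\in T\}$. So there are at most $\min\{|Z|^{|Z|},2^{(D+1)^h}\}$ such relations.

A test is a triple $(\sim,P,F)$, where $\sim$ is one of these relations and $P,F\subseteq Z$. A set $S'\subseteq U$ passes it if the following hold.

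- **(T1)** $S'$ resolves all distinct $u,u'\in U$ with $\hat u\sim\hat u'$.
- **(T2)** $\{\hat s:s\in S'\}=P$.
- **(T3)** $F$ is the set of those $z\in Z$ for which some $u\in U$ has $\hat u\sim z$ and $d(s,u)=\langle\mathbf s,z\rangle$ for all $s\in S'$.

Let $S$ be a solution and $T=S\setminus U$. By (2), $T$ resolves $u,u'\in U$ exactly when $\hat u\not\sim_T\hat u'$. So $S\cap U$ passes some test $(\sim_T,P,F)$. Let $S'$ pass the same test.

The set $S'\cup T$ resolves all pairs inside $U$ by (T1). It resolves all pairs outside $U$ by (T2) and (2).

Suppose it fails to resolve $u\in U$ and $v\notin U$. Lemma 21 gives a vector $z$ with
$$d(s,u)=d(s,v)=\langle\mathbf s,z\rangle\qquad\text{for all }s\in S'\cup T.$$
Then $\hat u\sim_Tz$, so $z\in F$. By (T3) for $S\cap U$, some $u'\in U$ has $d(s,u')=\langle\mathbf s,z\rangle$ for all $s\in S$.

By (T2), every $s\in S\cap U$ has the same distances to $V\setminus U$ as some vertex of $S'$. Hence $d(s,v)=\langle\mathbf s,z\rangle$ for all $s\in S$ as well. So $S$ does not resolve $u',v$, a contradiction. $\square$

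### 8.3 Tests for Geodetic Set

**Lemma 23.** *For Geodetic Set, $U$ has a test system of size $M$ with*
$$\log M\le2h^2+2h\min\{|Z|,\ 2(2D+1)^{\max\{h-2,1\}}\}.$$

*Proof.* Let $W$ be $U$ or $V\setminus U$. Every path from $W$ to its complement meets $X$. The *shadow* of a set $T\subseteq W$ consists of the sets
$$B_j(T)=\{v\notin W:\ x_j\in I(v,t)\text{ for some }t\in T\}\qquad(j\le h)$$
and
$$Q(T)=\{(i,j):\ d(t,x_i)+d(x_i,x_j)+d(x_j,t')=d(t,t')\text{ for some }t,t'\in T\}.$$

Let $S\subseteq V$, $T=S\cap W$, and $y\notin W$. A shortest path through $y$ has zero, one, or two ends in $W$, and it meets $X$ between $y$ and each such end. So $S$ covers $y$ if and only if one of the following holds:

1. $y\in I(s,s')$ for some $s,s'\in S\setminus W$;
2. $y\in I(s,x_j)$ for some $j$ and some $s\in S\cap B_j(T)$;
3. $y\in I(x_i,x_j)$ for some $(i,j)\in Q(T)$.

Thus whether $S$ covers $y$ depends only on $S\setminus W$ and the shadow of $S\cap W$.

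A *potential shadow* for $W$ consists of one possible value of each $B_j$ and an arbitrary set $Q\subseteq[h]^2$. A test is a pair $(\sigma,\tau)$ of potential shadows, for $U$ and for $V\setminus U$ respectively. A set $S'\subseteq U$ passes it if its shadow is $\sigma$, and every $y\in U$ satisfies one of conditions 1–3 with respect to $S'$ and $\tau$. For a solution $S$, the shadows of $S\cap U$ and $S\setminus U$ form a test with the required guarantee.

It remains to count the possible values of $B_j$. For $u\in U$ and $v\notin U$, whether $x_j\in I(u,v)$ depends on $u$ only through $\hat u$. So for either choice of $W$, there are at most $2^{|Z|}$ values.

For the second bound, put $\delta(v)=(d(v,x_i)-d(v,x_j))_{i\ne j}$. For $v\notin W$ and $t\in W$, we have $x_j\in I(v,t)$ if and only if $\delta(v)\ge-\delta(t)$. So $B_j(T)$ is determined by an upward closed subset of $\{-D,\dots,D\}^{h-1}$.

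For $h\le2$, there are at most $2D+2$ such subsets. For $h\ge3$, cut the grid into $(2D+1)^{h-3}$ parallel planes. In each plane the subset is bounded by a monotone lattice path, for which there are at most $4^{2D+1}$ choices. This gives at most $4^{(2D+1)^{h-2}}$ subsets. $\square$

### 8.4 Tests for Strong Metric Dimension

**Lemma 24.** *For Strong Metric Dimension, $U$ has a test system of size $M$ with*
$$\log M\le h+3^h\min\{|Z|,\ h(D+1)^{h-1}\}.$$

*Proof.* For $T\subseteq U$, let $\Gamma(T)$ be the set of vertices outside $U$ that have a $G_{SR}$-neighbor in $T$. There is one test for each possible value $\Gamma$. A set $S'$ passes it if $U\setminus S'$ is independent in $G_{SR}$ and $\Gamma(U\setminus S')=\Gamma$. This is a test system for the vertex covers of $G_{SR}$, and we count its tests.

Put $u,u'\in U$ in the same *class* if $\mathbf u-\mathbf u'$ is a constant vector. There are at most $\min\{|Z|,h(D+1)^{h-1}\}$ classes, since each vector can be shifted to have minimum entry 0.

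For $u\in U$ and $v\notin U\cup X$, define the *pattern* $\pi\in\{0,1,2\}^h$ by
$$\pi_j=\min\{2,\ d(u,x_j)+d(x_j,v)-d(u,v)\}.$$
The pattern depends only on $v$ and the class of $u$. So does the property that $v$ is maximally distant from $u$, because all neighbors of $v$ lie outside $U$.

A neighbor $u'$ of $u$ lies in $U\cup X$, and $d(u',x_j)\ge d(u,x_j)-1$ for all $j$. Hence $d(u',v)\le d(u,v)$ if and only if
$$d(u',x_j)-d(u,x_j)+\pi_j\le0\qquad\text{for some }j.$$
So whether $u$ is maximally distant from $v$ depends only on $u$ and the pattern.

For each class and each pattern, consider the set of vertices $v\notin U\cup X$ that have this pattern with the class and are maximally distant from its members. By the above, every $\Gamma(T)$ is a union of such sets and a subset of $X$. The bound follows. $\square$

### 8.5 Running Times

*Proof of Theorem 1, item 1.* Use the hierarchy of Lemma 19(a), so that $h\le w$, $R=D$, and $\Delta=w+2$. Lemmas 22, 24, and 23 give the following bounds.

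| Problem | Bound on $\log M$ |
|---|---|
| Metric Dimension | $3(D+2)^w$ |
| Strong Metric Dimension | $w+w3^w(D+1)^{w-1}$ |
| Geodetic Set | $2w^2+4w(2D+1)^{w-2}$ |

In each case, $w^3+\Delta\log M\le(O(D))^{w-\kappa}$ with an absolute implicit constant. This also holds for Strong Metric Dimension with $w=2$. Lemma 20 gives the stated running time. $\square$

*Proof of the upper bound in Theorem 2.* Use the hierarchy of Lemma 19(b), so that $\Delta=2$, $h\le\mathrm{td}$, and $|Z|\le2^{\mathrm{td}^2/4+\mathrm{td}}$. The bounds in terms of $|Z|$ in Lemmas 22–24 give $\log M\le2^{\mathrm{td}^2/4+O(\mathrm{td})}$. Lemma 20 completes the proof. $\square$

## 9 Conclusion

Under the ETH, the diameter enters the optimal running times of Metric Dimension, Strong Metric Dimension, and Geodetic Set with exponents $w$, $w-1$, and $w-2$ at every fixed treewidth $w\ge3$. For treedepth, all three have top exponent $\mathrm{td}^2/4$, up to a linear term.

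Two finer points are not settled here. First, the constants $\alpha$ and $\varepsilon$ in Theorem 1 differ. So for fixed large $D$, the base of the inner exponential is determined only up to a constant factor. Second, the reductions for Metric Dimension and Geodetic Set need $w\ge3$, and Theorem 1 makes no claim about these two problems at treewidth two.
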